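\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}^{N}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{\sc A short proof of the absence of concentration effects in an optimal design problem with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Barroso and Zappale, according to which
the relaxation of a two-phase energy with $(p,q)$-growth and perimeter
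penalisation produces no singular term. The recovery sequence is obtained by
adding to one phase finitely many of its own translates and finitely many small
balls, and then smoothing the deformation inside the enlarged phase. No theorem
on one-sided approximation of sets is invoked, and several of the original
hypotheses turn out to be unnecessary.
\end{abstract}

\section{Introduction}

In \cite{BZ1,BZ2}, Barroso and Zappale studied the relaxation of the energy
\begin{equation}\label{F}
F(\chi,u):=\int_\Omega f(\chi(x),\nabla u(x))\,dx+|D\chi|(\Omega),
\qquad f(b,\xi):=b\,W_1(\xi)+(1-b)\,W_0(\xi),
\end{equation}
where $\Omega\subset\Rb^N$ is open and bounded, $\chi\in BV(\Omega;\{0,1\})$
and $u\in W^{1,p}(\Omega;\Rb^d)$.

Energies of this form describe a body made of two materials, with densities
$W_1$ and $W_0$, when the interface between them has a cost. They occur in
optimal design \cite{AB} and, as regularised models, in damage mechanics
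\cite{FM}. The growth is non-standard in that the two densities are governed by
different exponents $1<p\le q<+\infty$, namely
\begin{align}
0\le W_1(\xi)&\le\beta_1(1+|\xi|^p),\label{growth1}\\
0\le W_0(\xi)&\le\beta_0(1+|\xi|^q),\label{growth0}
\end{align}
for some $\beta_0,\beta_1>0$ and all $\xi\in\Rb^{d\times N}$. The relaxed
energy is
\begin{align}
\mathcal F(\chi,u;\Omega):=\inf\Big\{\liminf_{n\to+\infty}F(\chi_n,u_n):\ &
u_n\in W^{1,q}(\Omega;\Rb^d),\ \chi_n\in BV(\Omega;\{0,1\}),\label{relaxed}\\
&u_n\weak u\text{ in }W^{1,p}(\Omega;\Rb^d),\
\chi_n\weakstar\chi\text{ in }BV(\Omega)\Big\},\nonumber
\end{align}
and $\mathcal F_{\rm loc}(\chi,u;\Omega)$ is defined in the same way with
$W^{1,q}_{\rm loc}$ in place of $W^{1,q}$.

When $p<q$, relaxations of this kind may contain a part which is singular with
respect to the Lebesgue measure, see \cite{ABF,FMy} and, for the energy
\eqref{F}, the representation obtained in \cite{BZ1}. If the design $\chi$ is
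not allowed to vary, such a part is already present in Zhikov's checkerboard
example \cite{Z}. The main result of \cite{BZ2} is that it vanishes for
\eqref{relaxed} under a mild condition on the boundary of the phase
$\{\chi=1\}$. We prove it in the following form.

\begin{theorem}\label{main}
Let $\Omega\subset\Rb^N$ be open and bounded and let $1<p\le q<+\infty$. Let
$W_0,W_1:\Rb^{d\times N}\to[0,+\infty)$ be convex, with $W_1$ satisfying
\eqref{growth1}. Let $\chi$ be the characteristic function of an open set
$E\subset\subset\Omega$ such that
\begin{equation}\label{goodset}
\HH(\partial E)=P(E;\Rb^N)<+\infty,
\end{equation}
and let $u\in W^{1,p}(\Omega;\Rb^d)$ belong to
$W^{1,q}(\Omega\setminus\overline E;\Rb^d)$. Then
\begin{equation}\label{rep}
\mathcal F_{\rm loc}(\chi,u;\Omega)=\mathcal F(\chi,u;\Omega)
=\int_\Omega f(\chi(x),\nabla u(x))\,dx+|D\chi|(\Omega)=F(\chi,u).
\end{equation}
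\end{theorem}

This contains \cite[Theorem 1.1]{BZ2}, where it is also assumed that $\Omega$
is an extension domain, that $E$ is connected, that
$\Omega\setminus\overline E$ satisfies the equality in \eqref{goodset}, and
that \eqref{growth0} holds.

The proof in \cite{BZ2} rests on Schmidt's theorem on strict interior
approximation \cite{S}, which is applied three times. Two mollifications of $u$
are then joined across a layer selected by a slicing argument, and the estimate
is completed by Jensen's inequality and a diagonalisation. From that proof we
keep the idea of enlarging the phase $E$ and the observation, made in
\cite[Remarks 3.2]{BZ2}, that $u$ can be left unchanged far from $E$. We modify
$u$ \emph{only inside} the enlarged phase. There the density has $p$-growth, so
convergence in the norm of $W^{1,p}$ is enough, and slicing, Jensen's inequality
and the extension of $u$ are no longer needed.

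The real difficulty is then geometric: one has to find an open set containing
$\overline E$ with almost the same volume and perimeter as $E$ (Lemma
\ref{outer}). This statement is known. It is an exterior version of Schmidt's
theorem and is contained in the results of Gui, Hu and Li \cite{GHL}. The proofs
in \cite{S,GHL} split the reduced boundary into almost flat pieces and cover
these by thin cylinders. Related results have been obtained with cylinders in
\cite{CCLPS}, with capacity and strong approximation in $BV$ in \cite{Cu}, and
with level sets of mollifications in \cite{CTZ,CT}.

We replace these constructions by an argument with translations. Adding a small
translate of $E$ to a set which contains $E$ costs almost no perimeter, by
submodularity and lower semicontinuity. On the other hand, since $E$ has density
$1/2$ at almost every boundary point, a small translate covers on average half
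of whatever part of $\partial E$ is still uncovered. Hence the uncovered part
can be made arbitrarily small, and it is then covered by balls.

To our knowledge this use of translates is new, although its ingredients are
not. The density $1/2$ is also what makes the almost one-sided approximation of
Chen, Torres and Ziemer \cite{CTZ} and of Comi and Torres \cite{CT} work.
Combining submodularity with lower semicontinuity is a standard device, and a
small remainder is covered by balls in \cite{GHL,Cu} as well.

The paper is arranged as follows. Section 2 lists the notation and the three
textbook properties of the perimeter on which we rely. Section 3 contains the
proofs of the geometric lemma and of Theorem \ref{main}.

\section{Preliminaries}

Our notation is the following:
\begin{itemize}
\item $\LL$ is the Lebesgue measure and $\HH$ is the $(N-1)$-dimensional
Hausdorff measure in $\Rb^N$;
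\item $B_r(x)$ is the open ball with centre $x$ and radius $r$, and
$B_r:=B_r(0)$;
\item $\partial A$ is the topological boundary of a set $A$ and $\chi_A$ is its
characteristic function;
\item $C$ denotes positive constants which depend only on $N$.
\end{itemize}

A sequence converges weakly$^\ast$ in $BV(\Omega)$ if and only if it is bounded
in $BV(\Omega)$ and converges in $L^1(\Omega)$, see
\cite[Proposition 3.13]{AFP}.

\begin{definition}
The \emph{perimeter} of a measurable set $A\subset\Rb^N$ in an open set $U$ is
\[
P(A;U):=\sup\Big\{\int_A\operatorname{div}\phi\,dx:\
\phi\in C^1_c(U;\Rb^N),\ |\phi|\le1\Big\}.
\]
We abbreviate $P(A):=P(A;\Rb^N)$.
\end{definition}

When it is finite, $P(A;U)$ equals $|D\chi_A|(U)$. It is immediate from the
definition that $P$ is invariant under translations and that $P(A;U)\le P(A)$,
with equality if $A\subset\subset U$. The next two properties are contained in
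\cite[Proposition 3.38]{AFP}.

\begin{proposition}\label{basic}
Let $A,A',A_n\subset\Rb^N$ be measurable and let $U$ be open.
\begin{itemize}
\item[a)] {\rm (Lower semicontinuity)} If $\chi_{A_n}\to\chi_A$ in $L^1(U)$,
then $P(A;U)\le\liminf_{n}P(A_n;U)$.
\item[b)] {\rm (Submodularity)} $P(A\cup A')+P(A\cap A')\le P(A)+P(A')$.
\end{itemize}
\end{proposition}

The third property is the classical formula of De Giorgi and Federer for the
perimeter, see \cite[Theorems 3.59 and 3.61]{AFP}.

\begin{theorem}\label{DGF}
If $P(A)<+\infty$, then $P(A)=\HH(A^{1/2})$, where $A^{1/2}$ is the Borel set
\[
A^{1/2}:=\Big\{x\in\Rb^N:\
\lim_{r\to0^+}\frac{\LL(A\cap B_r(x))}{\LL(B_r)}=\frac12\Big\}.
\]
\end{theorem}

Since $E^{1/2}\subset\partial E$, a set $E$ satisfying \eqref{goodset} therefore
satisfies
\begin{equation}\label{half}
\HH(\partial E)<+\infty
\qquad\text{and}\qquad
\HH(\partial E\setminus E^{1/2})=0.
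\end{equation}

\section{Main Result}

We first establish the geometric lemma and then deduce Theorem \ref{main}.

\begin{lemma}\label{outer}
Let $E\subset\Rb^N$ be a bounded open set satisfying \eqref{goodset}. For every
$\eps>0$ there is an open set $G\supset\overline E$ such that
\begin{equation}\label{close}
\LL(G\setminus E)<\eps\qquad\text{and}\qquad P(G)<P(E)+\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the family of all open sets $G\supset E$ which satisfy
\eqref{close}. It contains $E$, so that
\[
m:=\inf_{G\in\mathcal G}\HH(\partial E\setminus G)\le\HH(\partial E)<+\infty.
\]
For $h\in\Rb^N$ we write $E_h:=E+h$.

\smallskip
\noindent\emph{Step 1. If $G\in\mathcal G$, then $G\cup E_h\in\mathcal G$ for
all sufficiently small $|h|$.}

As $h\to0$ we have $\chi_{E_h}\to\chi_E$ in $L^1(\Rb^N)$. Since $E\subset G$,
it follows that $\chi_{G\cap E_h}\to\chi_E$ and $\chi_{G\cup E_h}\to\chi_G$ in
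$L^1(\Rb^N)$. Hence $\LL((G\cup E_h)\setminus E)\to\LL(G\setminus E)$ and, by
both parts of Proposition \ref{basic},
\[
\limsup_{h\to0}P(G\cup E_h)\le P(G)+P(E)-\liminf_{h\to0}P(G\cap E_h)\le P(G).
\]
The inequalities \eqref{close} are strict, so they hold for the open set
$G\cup E_h$ when $|h|$ is small.

\smallskip
\noindent\emph{Step 2. We have $m=0$.}

Let $G\in\mathcal G$ and set $R:=\partial E\setminus G$. By Step 1, if $r$ is
small, then
\[
m\le\HH(R\setminus E_h)=\HH(\{x\in R:\ x-h\notin E\})
\qquad\text{for all }h\in B_r.
\]
Averaging over $h\in B_r$ and using Fubini's theorem we obtain
\[
m\le\int_R\frac{\LL(B_r(x)\setminus E)}{\LL(B_r)}\,d\HH(x).
\]
By \eqref{half} and dominated convergence, the right-hand side tends to
$\frac12\HH(R)$ as $r\to0^+$. Taking the infimum over $G\in\mathcal G$ gives
$m\le m/2$, and so $m=0$.

\smallskip
\noindent\emph{Step 3. Covering the remainder.}

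Choose $G\in\mathcal G$ for which the compact set $R=\partial E\setminus G$
satisfies $\HH(R)<\eps$. By the definition of Hausdorff measure and by
compactness, $R$ is covered by finitely many open balls with radii $r_i\le1$
such that $\sum_ir_i^{N-1}\le C\eps$. Their union $V$ satisfies
$\LL(V)\le C\eps$ and, by Proposition \ref{basic} b), $P(V)\le C\eps$. The open
set $G\cup V$ contains $E\cup\partial E=\overline E$ and, again by Proposition
\ref{basic} b), satisfies \eqref{close} with $(1+C)\eps$ in place of $\eps$. As
$\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $\mathcal F_{\rm loc}\le\mathcal F$, so it is enough to prove that
$F(\chi,u)\le\mathcal F_{\rm loc}(\chi,u;\Omega)$ and
$\mathcal F(\chi,u;\Omega)\le F(\chi,u)$. Note that $W_0$ and $W_1$, being
convex and finite, are continuous.

\smallskip
\noindent\emph{Lower bound.} This is a special case of Ioffe's theorem \cite{I},
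and we include the usual direct argument. Let $(\chi_n,u_n)$ be admissible for
$\mathcal F_{\rm loc}(\chi,u;\Omega)$. Passing to a subsequence, we may assume
that the lower limit of $F(\chi_n,u_n)$ is a limit and that
$\sum_n\|\chi_n-\chi\|_{L^1(\Omega)}<+\infty$. Then the sets
\[
S_k:=\{x\in\Omega:\ \chi_n(x)=\chi(x)\text{ for all }n\ge k\}
\]
increase to $\Omega$, up to a null set. The functional
$v\mapsto\int_{S_k}f(\chi,\nabla v)\,dx$ is convex and, by Fatou's lemma,
strongly lower semicontinuous on $W^{1,p}(\Omega;\Rb^d)$. It is therefore weakly
lower semicontinuous. Using $f\ge0$ and Proposition \ref{basic} a), we get
\[
\lim_{n\to+\infty}F(\chi_n,u_n)
\ge\liminf_{n\to+\infty}\Big[\int_{S_k}f(\chi,\nabla u_n)\,dx+|D\chi_n|(\Omega)\Big]
\ge\int_{S_k}f(\chi,\nabla u)\,dx+|D\chi|(\Omega).
\]
By monotone convergence, the last expression tends to $F(\chi,u)$ as
$k\to+\infty$.

\smallskip
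\noindent\emph{Upper bound.} Let $G_n$ be given by Lemma \ref{outer} with
$\eps=1/n$, set $U_n:=G_n\cap\Omega$ and let $\chi_n:=\chi_{U_n}$. Then
$\chi_n\to\chi$ in $L^1(\Omega)$ and, as $E\subset\subset\Omega$,
\begin{equation}\label{per}
|D\chi_n|(\Omega)=P(G_n;\Omega)\le P(G_n)<P(E)+\frac1n=|D\chi|(\Omega)+\frac1n.
\end{equation}
In particular, $\chi_n\weakstar\chi$ in $BV(\Omega)$.

The open set $U_n$ contains the compact set $\overline E$, so there is
$\varphi_n\in C_c^\infty(U_n)$ equal to $1$ in a neighbourhood of $\overline E$.
Mollifying $\varphi_nu$, which has compact support in $U_n$, we find
$\psi_n\in C_c^\infty(U_n;\Rb^d)$ with
$\|\psi_n-\varphi_nu\|_{W^{1,p}(\Omega;\Rb^d)}<1/n$. Define
\[
u_n:=(1-\varphi_n)u+\psi_n.
\]
The first summand vanishes near $\overline E$ and belongs to
$W^{1,q}(\Omega\setminus\overline E;\Rb^d)$, so
$u_n\in W^{1,q}(\Omega;\Rb^d)$. Moreover, $u_n-u=\psi_n-\varphi_nu$ has compact
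support in $U_n$ and tends to $0$ in $W^{1,p}(\Omega;\Rb^d)$. Thus
$(\chi_n,u_n)$ is admissible in \eqref{relaxed}, and $\nabla u_n=\nabla u$ a.e.\
in $\Omega\setminus U_n$. Since $\Omega\setminus U_n\subset\Omega\setminus E$
and $W_0\ge0$, \eqref{per} yields
\begin{equation}\label{est}
F(\chi_n,u_n)\le\int_\Omega\chi_nW_1(\nabla u_n)\,dx
+\int_{\Omega\setminus E}W_0(\nabla u)\,dx+|D\chi|(\Omega)+\frac1n.
\end{equation}
Along a subsequence, $\chi_n\to\chi$ and $\nabla u_n\to\nabla u$ a.e., and
$|\nabla u_n|$ is dominated by a fixed function in $L^p(\Omega)$. By
\eqref{growth1} and dominated convergence, the first integral in \eqref{est}
tends to $\int_EW_1(\nabla u)\,dx$ along this subsequence. Therefore
$\mathcal F(\chi,u;\Omega)\le\liminf_nF(\chi_n,u_n)\le F(\chi,u)$.
\end{proof}

\begin{remarks}
{\bf 1)} The recovery sequence $u_n$ converges strongly in
$W^{1,p}(\Omega;\Rb^d)$ and agrees with $u$ near $\partial\Omega$. Hence
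\eqref{rep} remains true if either or both of these conditions are added to the
definitions of $\mathcal F$ and $\mathcal F_{\rm loc}$.

{\bf 2)} Convexity is needed only for the lower bound. The inequality
$\mathcal F(\chi,u;\Omega)\le F(\chi,u)$ holds for all continuous, non-negative
densities $W_0$ and $W_1$ such that $W_1$ satisfies \eqref{growth1}.
\end{remarks}

\end{document}
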